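\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Qcoh}{Qcoh}
\DeclareMathOperator{\fmod}{mod}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Db}{\mathrm{D}^{\mathrm b}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\RHom}{\mathbf{R}\mathrm{Hom}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sExt}{\mathcal{E}xt}
\newcommand{\FM}{\mathsf{FM}}
\newcommand{\flop}{\mathsf{F}}
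\newcommand{\FF}{\mathsf{FF}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\tr}{\mathsf{t}}
\newcommand{\CA}{\mathrm{A}_{\mathrm{con}}}
\newcommand{\K}{\mathbb{C}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}
\title{\textsc{Noncommutative twists and double covers}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
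Donovan and Wemyss showed that, for an irreducible flopping curve in a projective Gorenstein terminal $3$-fold, the twist around the universal noncommutative deformation of the curve is an autoequivalence, inverse to the flop--flop functor. We give a short proof. \'Etale locally the contracted $3$-fold is a double cover of a smooth one, and this presents the kernel of the inverse flop--flop functor as an explicit two-term complex. Truncating the complex gives the twist triangle. The argument uses no tilting theory, mutation or perverse sheaves. It does not assume that the flop functors are equivalences, but proves this along the way.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Flopping a curve twice returns the original $3$-fold, but acts nontrivially on its derived category. Donovan and Wemyss \cite{DW1} described this action through the noncommutative deformations of the curve. In this paper we derive their theorem from the factorization $t_1^2-t_2^2=(t_1-t_2)(t_1+t_2)$.

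\subsection{Background on flops}\label{background}
By a \emph{contraction} we mean a projective birational morphism $f\colon X\to Y$ of normal complex $3$-folds with $\bR f_*\cO_X=\cO_Y$, which is an isomorphism away from one point $p\in Y$, and whose reduced fibre $C$ over $p$ is $\mathbb{P}^1$. The scheme-theoretic fibre may be nonreduced. Put $E:=\cO_C(-1)$.

In the \emph{flopping setup} we further assume that $X$ is projective with Gorenstein terminal singularities, and that $K_X\cdot C=0$. As is standard, $Y$ is then Gorenstein terminal and $\omega_X\cong f^*\omega_Y$. If $H$ is the pushforward to $Y$ of an ample divisor on $X$, then $X$ and its flop $X^+$ are
\begin{equation}\label{proj}
X=\Proj_Y\bigoplus_{n\geq0}\cO_Y(nH),\qquad X^+=\Proj_Y\bigoplus_{n\geq0}\cO_Y(-nH),
\end{equation}
see \cite[\S6.1]{KM}. The sheaf $\cO_{X\times_YX^+}$ is the kernel of a Fourier--Mukai functor $\flop$ from $X$ to $X^+$, and of another, $\flop'$, in the opposite direction. The \emph{flop--flop functor} is $\FF:=\flop'\circ\flop$.

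\subsection{Noncommutative deformations and twists}
For every contraction, $E$ has a universal noncommutative deformation $\cE$, whose base is the finite dimensional \emph{contraction algebra} $\CA=\End_X(\cE)$. This is \cite[Theorem 1.1]{DW1}, and we reprove it in \ref{universal}. The \emph{noncommutative twist} $T_\cE$ is the Fourier--Mukai functor given by the cone of the evaluation map of $\cE$ over $\CA$; see \ref{twist def}. Our aim is the main theorem of Donovan and Wemyss, \cite[Theorem 1.5]{DW1}.

\begin{thm}[=\ref{main}]\label{main intro}
In the flopping setup, the following hold.
\begin{enumerate}
\item $T_\cE$ fits into a functorial triangle $\RHom_X(\cE,-)\otimes^{\bL}_{\CA}\cE\to\Id\to T_\cE\to$.
\item $T_\cE$ is an autoequivalence of $\Db(\coh X)$.
\item $T_\cE$ and $\FF$ are mutually inverse.
\end{enumerate}
\end{thm}

The proof also recovers \cite[Proposition 1.6]{DW1}.

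\begin{prop}[=\ref{spherical}]
In the flopping setup, $\cE$ is perfect, $\CA$ is self-injective, and $\RHom_X(\cE,E)\cong\K\oplus\K[-3]$.
\end{prop}

\subsection{Known proofs}
For smooth $X$, the twist is that of Seidel and Thomas \cite{ST} when $C$ is a $(-1,-1)$-curve, and Toda \cite{Toda} treated $(-2,0)$-curves. The general proof in \cite{DW1} passes through Van den Bergh's tilting equivalence \cite{VdB} to an algebra over the completion at $p$, and obtains an autoequivalence there by Iyama--Wemyss mutation \cite{IW}. This is lifted to a Zariski neighbourhood, extended to $X$, and shown to be an equivalence using a spanning class. A separate argument proves (3), using perverse sheaves and the theorem of Bridgeland and Chen \cite{Bri,Chen} that $\flop$ and $\flop'$ are equivalences. Reducible curves are treated in \cite{DW2}.

The closest work to ours is that of Bodzenta and Bondal \cite{BB}, who allow flops of curves in any dimension. Over an affine base they obtain $\FF$ from a spherical functor on the derived category of the abelian null category of $f$. Their proof uses Van den Bergh's projective generators for perverse sheaves, a vanishing theorem for $\bL^1f^*f_*$, and bicategorical enhancements. Barbacovi \cite{Bar} realizes very general flop--flop functors as inverse twists, assuming that the flop functors are equivalences. Godinho \cite{God} and Zhang \cite{Zha} study the twist through restriction of scalars along maps of rings and of DG algebras.

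\subsection{Strategy}
\'Etale locally, $Y$ is a double cover $t^2=h$ of a smooth $3$-fold $S$. Write $U$ for the corresponding neighbourhood of $C$. There are three steps.
\begin{description}
\item[Local kernels, \S\ref{local section}] The scheme $B=U\times_SU$ is cut out of $U\times U$ by a regular sequence. It is the union of the diagonal and the flop correspondence $\{t_1+t_2=0\}$. It follows that the ideal $\cI\subset\cO_B$ of the diagonal is inverse to the flop kernel, and that its convolution square is the complex $t_1-t_2\colon\cO_B\to\cI$.
\item[Global kernels, \S\ref{global section}] Hence $\FF$ is invertible, and the kernel $\cT$ of its inverse has just two cohomology sheaves, $\cO_\Delta$ and a sheaf $\cJ_X$ supported on $C\times C$. Truncation gives a triangle $\cJ_X[-2]\to\cO_\Delta\to\cT\to$, so no morphisms need to be glued.
\item[Comparison, \S\ref{twist section}] Applying this triangle to ample line bundles identifies its first arrow with evaluation. This proves all three parts of \ref{main intro} together.
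\end{description}

The description of a flop by the covering involution is due to Koll\'ar \cite{Kol}. The local calculation is modelled on Rouquier's two-term complexes of Soergel bimodules \cite{Rou}, on the kernels of Riche and Bezrukavnikov--Riche for the Grothendieck--Springer resolution \cite{Ric,BR}, and on the spherical functors attached to flat double covers \cite{Add,Kuz}. A different map to a smooth base, given by embedding $Y$ as a hypersurface, is used in \cite{BB,Don}. What we add is the use of Koll\'ar's cover to compute the kernels for an arbitrary flopping curve, and the direct passage from there to $T_\cE$.

\subsection{Conventions}\label{conventions}
We write $\fmod A$ for finitely generated right $A$-modules. A kernel $\cK$ on $Z_1\times Z_2$ defines $\FM(\cK):=\bR p_{2*}(\cK\otimes^{\bL}p_1^*(-))$ on $\D(\Qcoh Z_1)$. Convolution is written so that $\FM(\cK'\circ\cK)\cong\FM(\cK')\circ\FM(\cK)$. Exchanging the factors gives the transpose $\cK^\tr$, and reverses the order of convolution. The structure sheaf of the graph of a morphism $g$ is denoted by $\cO_g$.

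Besides the projection formula, coherent duality and Tor-independent base change \cite{Lip}, we use two general facts about derived categories.
\begin{enumerate}
\item[(a)] On a projective scheme $Z$, the compact objects of $\D(\Qcoh Z)$ are the perfect complexes, and the integer powers of an ample line bundle generate \cite{Nee}.
\item[(b)] Let $j\colon Z'\to Z$ be an \'etale morphism of varieties, mapping a closed subscheme $F'$ isomorphically onto a closed subscheme $F$. Then $\bR j_*$ is an equivalence from bounded above quasi-coherent complexes with cohomology supported on $F'$ to those supported on $F$. Its inverse takes the summand of $j^*(-)$ supported on $F'$. This is excision \cite[2.6.3]{TT}, applied after deleting $j^{-1}(F)\setminus F'$ from $Z'$.
\end{enumerate}

\section{The Universal Deformation}\label{def section}

In this section $f$ is any contraction, so flips are allowed. The results are known: see \cite[\S3.5]{VdB} for \ref{null}, \cite[\S2.2]{BB} for \ref{projective}, and \cite[\S3]{DW1}, \cite[\S4]{Kaw} for \ref{universal}. We give direct proofs.

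\subsection{The null category}
Put $\cC:=\{c\in\coh X\mid\bR f_*c=0\}$. Its objects are supported on $C$, so in the next two proofs we may assume that $Y$ is affine. Then $H^1(\cO_X)=0$, and $H^1$ is right exact on $\coh X$.

\begin{lemma}\label{null}
$\cC$ is closed under kernels, cokernels and extensions. Each of its objects has a finite filtration with all factors isomorphic to $E$.
\end{lemma}
\begin{proof}
Extensions are clear. The image of a morphism in $\cC$ has $H^0=0$, being a subsheaf of the target, and $H^1=0$, being a quotient of the source. Thus the image, kernel and cokernel lie in $\cC$. Nonzero objects of $\cC$ have positive length at the generic point of $C$. Hence all objects have finite length, and $E$ is simple.

Suppose that there is a simple object $c\not\cong E$, and choose one whose scheme-theoretic support $Z$ is minimal. We have $H^0(\cO_Z)\subseteq\End(c)=\K$ and $H^1(\cO_Z)=0$, so the nilradical $\cN=\ker(\cO_Z\to\cO_C)$ lies in $\cC$. Being nilpotent, $\cN$ has nonzero annihilator in $\cO_Z$. By minimality, it is filtered by $E$.

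Since $\Hom(c,E)=0$, the nonzero sheaf $c|_C=c/\cN c$ on $\mathbb{P}^1$ has no line bundle summand of negative degree. So $H^0(c|_C)\neq0$ and $H^1(E\otimes c)=0$. By right exactness $H^1(\cN\otimes c)=0$, and then $H^1(\cN c)=0$. Thus $H^0(c)=0$ surjects onto $H^0(c|_C)$, a contradiction.
\end{proof}

\begin{lemma}\label{projective}
$\cC$ has a nonzero projective object.
\end{lemma}
\begin{proof}
Let $\cL$ be very ample. As in \cite{VdB}, a finite set of generators of the $H^0(\cO_X)$-module $H^1(\cL^{-1})$ gives an extension
\[
0\to\cL^{-1}\to\cG\to\cO_X^{\oplus r}\to0
\]
with $H^1(\cG)=0$. Let $\cG'\subseteq\cG$ be the subsheaf generated by global sections. Then $H^0(\cG')=H^0(\cG)$ and $H^1(\cG')=0$, so $\cG/\cG'\in\cC$. For $c\in\cC$ we have
\[
\Hom(\cG/\cG',c)=\Hom(\cG,c)=H^0(\cL\otimes c).
\]
This functor is nonzero on $E$, and is exact because $H^1(\cL\otimes c)=0$ by \ref{null}.
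\end{proof}

Let $\cE$ be an indecomposable projective object of $\cC$, and put $\CA:=\End_X(\cE)$, a finite dimensional local algebra. Since $E$ is the only simple object, $\cE$ is its projective cover and is a generator. Therefore
\begin{equation}\label{morita}
\Hom_X(\cE,-)\colon\cC\xrightarrow{\ \sim\ }\fmod\CA,\qquad\text{with inverse }-\otimes_{\CA}\cE.
\end{equation}
In particular $\cE$ is flat over $\CA$. We fix a surjection $\epsilon\colon\cE\to E$, which identifies $\K\otimes_{\CA}\cE$ with $E$.

\subsection{Universality}
Let $\Gamma$ be a finite dimensional local $\K$-algebra, not necessarily commutative, with radical $\n$. A \emph{deformation} of $E$ over $\Gamma$ is a quasi-coherent sheaf $b$ with a left $\Gamma$-action, such that $-\otimes_\Gamma b$ is exact, together with an isomorphism $(\Gamma/\n)\otimes_\Gamma b\cong E$.

\begin{thm}\label{universal}
Every deformation of $E$ over $\Gamma$ is isomorphic to $\Gamma\otimes_{\CA}\cE$ for some homomorphism $\CA\to\Gamma$. Two homomorphisms give isomorphic deformations if and only if they are conjugate under $1+\n$.
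\end{thm}
\begin{proof}
A composition series of $\Gamma$ filters any deformation by $E$, so it lies in $\cC$. By \eqref{morita}, deformations correspond to finite dimensional $\Gamma$--$\CA$ bimodules $M$ which are flat over $\Gamma$, with an isomorphism $M/\n M\cong\Hom(\cE,E)=\K\epsilon$. Such an $M$ is free over $\Gamma$ on any lift $m$ of $\epsilon$. Its right action is then the same as a homomorphism $\psi\colon\CA\to\Gamma$, via $ma=\psi(a)m$. The other lifts are the $um$ with $u\in1+\n$, and $um$ gives $u\psi u^{-1}$.
\end{proof}

\begin{remark}
This property determines $(\CA,\cE)$ up to isomorphism, since two such pairs admit homomorphisms in both directions whose composites are inner automorphisms. So it is the pair of \cite{DW1}. As Kawamata points out \cite[\S4]{Kaw}, conjugation cannot be avoided, and representability should be understood in this sense.
\end{remark}

\section{Flop Kernels: \'Etale Local Case}\label{local section}

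From now on we work in the flopping setup.

\subsection{The double cover}
The only input from singularity theory is Reid's theorem that a singular Gorenstein terminal $3$-fold point is a compound Du Val point, and so a hypersurface singularity of multiplicity two \cite[Theorem 1.1]{Reid}. Note that $p$ is singular, as otherwise $H$ would be Cartier and $f$ an isomorphism.

\begin{lemma}\label{cover}
There are affine varieties $V$ and $S$, with $S$ \'etale over $\mathbb{A}^3$, and morphisms $\nu\colon V\to Y$ and $q\colon V\to S$ such that
\begin{enumerate}
\item $\nu$ is \'etale, $\nu^{-1}(p)$ is a single point $v$, and $v$ is the only point in its $q$-fibre;
\item $q_*\cO_V=\cO_S\oplus\cO_St$ with $t^2\in\cO_S$.
\end{enumerate}
\end{lemma}
\begin{proof}
Three general elements of the maximal ideal at $p$ generate an ideal of colength two in $\cO_{Y,p}$. They define a map from a neighbourhood of $p$ to $\mathbb{A}^3$, quasi-finite at $p$. By \cite[18.12.1]{EGA}, after an \'etale base change $(S,s)\to(\mathbb{A}^3,0)$ the point $v=(p,s)$ has an open neighbourhood $V$ which is finite over $S$ and contains no other point over $s$. As $V$ is Cohen--Macaulay and $S$ is smooth, $V\to S$ is flat, of degree two near $s$. Shrink $S$ so that it is connected and affine, the functions of trace zero form a free module $\cO_St$, and $v$ is the only point over $p$. Then $V$ is normal and connected, and $t^2\in\cO_S$ by Cayley--Hamilton.
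\end{proof}

Put $U:=X\times_YV$ and $U^+:=X^+\times_YV$. We regard $C$ as a curve in $U$, keep the name $f$ for $U\to V$, and set $\pi:=q\circ f\colon U\to S$. Thus
\begin{equation}\label{push O}
\bR\pi_*\cO_U=\cO_S\oplus\cO_St.
\end{equation}
Since $V$ is a principal divisor in $S\times\mathbb{A}^1$, both $\omega_V$ and $\omega_U$ are trivial. Let $\sigma$ be the involution $t\mapsto-t$ of $V$.

\begin{lemma}[{Koll\'ar \cite[\S2]{Kol}}]\label{kollar}
The $V$-scheme $U^+$ is isomorphic to $\sigma\circ f\colon U\to V$.
\end{lemma}
\begin{proof}
Both algebras in \eqref{proj} commute with \'etale base change. With $H_V:=\nu^*H$, the divisor $H_V+\sigma^*H_V=q^*q_*H_V$ is Cartier because $S$ is smooth. So $\sigma^*$ exchanges the two algebras, up to twisting the degree $n$ part by the $n$th power of a line bundle. This does not change $\Proj$.
\end{proof}

The same argument shows that the second algebra in \eqref{proj} is finitely generated, so that the flop exists.

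\subsection{Two exact sequences}
Let $B:=U\times_SU\subset U\times U$, and let $t_1,t_2$ be the two pullbacks of $t$, so that $t_1^2=t_2^2$ on $B$. Write $\cI\subset\cO_B$ for the ideal of the diagonal $\Delta$, and put
\[
W:=\{t_1+t_2=0\}\subset B.
\]
Under the identification of schemes $U^+\cong U$ in \ref{kollar}, both $U\times_VU^+$ and $U^+\times_VU$ become $W$.

\begin{lemma}\label{linkage} With notation as above,
\begin{enumerate}
\item $B$ is regularly embedded in $U\times U$, of codimension three and with trivial normal bundle. The fibre product defining $B$ is Tor-independent.
\item In $\cO_B$ we have $\Ann(t_1+t_2)=\cI$ and $\Ann(t_1-t_2)=(t_1+t_2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The scheme $B$ is the preimage of the diagonal of $S$, so is locally cut out by three equations in the Cohen--Macaulay $6$-fold $U\times U$. It is quasi-finite over $S$ away from the surface $C\times C$, and so has dimension at most three. Hence the equations form a regular sequence, which is equivalent to Tor-independence. The normal bundle is pulled back from the tangent bundle of $S$, which is trivial.

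(2) By (1), $B$ is Cohen--Macaulay of pure dimension three. So the vanishing of a local section of $\cO_B$, as of $\cO_\Delta$, can be tested away from $C\times C$. There $\cO_B=\cO_U[t_2]/(t_1^2-t_2^2)$ and $\cI=(t_1-t_2)$, and both equalities are clear. The first therefore holds everywhere, and gives $(t_1+t_2)\cong\cO_\Delta$.

By the same test, $\cA:=\Ann(t_1-t_2)$ is killed by $\cI$. It is thus a sheaf on $\Delta\cong U$ with no sections supported on $C$. Away from $C$, a local section of $\cA$ equals $g\cdot(t_1+t_2)$ for a unique function $g$. As $U$ is normal, $g$ extends over $C$, and the second equality follows.
\end{proof}

We obtain exact sequences
\begin{gather}
0\to\cO_\Delta\xrightarrow{t_1+t_2}\cO_B\to\cO_W\to0,\label{ses W}\\
0\to\cI\to\cO_B\to\cO_\Delta\to0.\label{ses I}
\end{gather}
Since $\cO_B$ is perfect on $U\times U$ and $\cO_\Delta$ is flat over each factor, $\cO_W$ and $\cI$ have finite Tor-dimension over each factor. Further, duality for the regular embedding of $B$ gives
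\begin{equation}\label{dual W}
\sExt^3_{U\times U}(\cO_W,\cO_{U\times U})\cong\sHom_B(\cO_W,\cO_B)=\Ann(t_1+t_2)=\cI.
\end{equation}

\subsection{Convolutions}
Put $\cJ:=\cI/(t_1-t_2)$. This is the ideal of the diagonal in $U\times_VU$, and is supported on $C\times C$. The next result is the key calculation.

\begin{prop}\label{local} With notation as above,
\begin{enumerate}
\item $\cI\circ\cO_W\cong\cO_\Delta\cong\cO_W\circ\cI$.
\item The only cohomology sheaves of $\cI\circ\cI$ are $\cO_\Delta$ in degree zero and $\cJ$ in degree one.
\item $\bR(1\times f)_*\cJ=0$.
\item $\FM(\cI)(E)\cong E[-1]$.
\end{enumerate}
\end{prop}
\begin{proof}
Put $\rho:=1\times\pi\colon U\times U\to U\times S$. For a kernel $\cK$ on $U\times U$ we have $\cO_B\circ\cK=\bR b_{2*}\bL b_1^*\cK$, where $b_1,b_2$ are the projections from $U\times B$, the fibre product of $\rho$ with itself. By \ref{linkage}(1), base change identifies this with $\bL\rho^*\bR\rho_*\cK$, and restriction from $B$ to $\Delta$ with the counit. So \eqref{ses I} gives a triangle
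\begin{equation}\label{counit}
\cI\circ\cK\to\bL\rho^*\bR\rho_*\cK\xrightarrow{\text{counit}}\cK\to.
\end{equation}

Again by \ref{linkage}(1), $\bL\rho^*\cO_\pi=\cO_B$. The projection formula and \eqref{push O} give
\[
\bR\rho_*\cO_B=\cO_\pi\oplus\cO_\pi t_2,\qquad\text{while}\qquad\bR\rho_*\cO_\Delta=\cO_\pi.
\]
Under $\bR\rho_*$, the injection in \eqref{ses W} becomes $a\mapsto at_1+at_2$, and the surjection in \eqref{ses I} becomes $a+bt_2\mapsto a+bt_1$. Hence
\begin{equation}\label{generators}
\bR\rho_*\cO_W=\cO_\pi\cdot1,\qquad\bR\rho_*\cI=\cO_\pi\cdot(t_1-t_2),
\end{equation}
both free of rank one over $\cO_\pi$. The counits for $\cO_W$ and $\cI$ are therefore the maps of sheaves
\[
\cO_B\xrightarrow{\ 1\ }\cO_W\qquad\text{and}\qquad\cO_B\xrightarrow{t_1-t_2}\cI.
\]

(1) The first map is surjective with kernel $\cO_\Delta$, so $\cI\circ\cO_W\cong\cO_\Delta$ by \eqref{counit}. Both $\cI$ and $\cO_W$ are their own transposes, which gives the other isomorphism.

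(2) The second map has cokernel $\cJ$, and kernel $\cO_\Delta$ by \ref{linkage}(2). Apply \eqref{counit}.

(3) By \ref{linkage}(2), the sequence $0\to\cO_W\xrightarrow{t_1-t_2}\cI\to\cJ\to0$ is exact. So $\bR\rho_*\cJ=0$ by \eqref{generators}, and the claim follows since $q$ is affine.

(4) Base change gives $\FM(\cO_B)(E)\cong\bL\pi^*\bR\pi_*E=0$. Now use \eqref{ses I}.
\end{proof}

\section{Flop Kernels: Global Case}\label{global section}

\subsection{Restricting kernels}
Let $X_1,X_2\in\{X,X^+\}$, put $U_i:=X_i\times_YV$, and write $\nu$ also for $U_i\to X_i$. A \emph{$Y$-kernel} is an object $\cK\in\D^-(\coh X_1\times X_2)$ with cohomology supported on $X_1\times_YX_2$, and $V$-kernels on $U_1\times U_2$ are defined likewise. Both classes are closed under convolution.

As $\nu$ is \'etale and separated, $U_1\times_VU_2$ is open and closed in $U_1\times_YU_2$. Let $\cK_V$ be the summand of $(\nu\times\nu)^*\cK$ supported on it. This construction commutes with transposition and with taking cohomology sheaves. The same construction for the open set $Y^\circ:=Y\setminus\{p\}$ in place of $V$ is ordinary restriction, and we denote it by $\cK^\circ$.

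\begin{lemma}\label{restrict}
Let $\cK$ and $\cK'$ be composable $Y$-kernels.
\begin{enumerate}
\item $(\cK'\circ\cK)_V\cong\cK'_V\circ\cK_V$ and $\FM(\cK)\circ\bR\nu_*\cong\bR\nu_*\circ\FM(\cK_V)$. The same holds with $Y^\circ$ in place of $V$.
\item If $X_1=X_2$, $\cK_V\cong\cO_\Delta$ and $\cK^\circ\cong\cO_\Delta$, then $\cK\cong\cO_\Delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The \'etale map $1\times\nu\colon U_1\times U_2\to U_1\times X_2$ takes $U_1\times_VU_2$ isomorphically onto $U_1\times_YX_2$. By \S\ref{conventions}(b), up to isomorphism $\cK_V$ is the unique $V$-kernel with $\bR(1\times\nu)_*\cK_V\cong(\nu\times1)^*\cK$, that is, with
\[
\cO_\nu\circ\cK_V\cong\cK\circ\cO_\nu.
\]
The second claim is immediate, and the first follows by associativity and uniqueness. The argument applies equally to $Y^\circ$.

(2) Every point of $X_1\times_YX_1$ lies over $Y^\circ$ or lifts to $U_1\times_VU_1$. So $\cK$ is \'etale locally isomorphic to $\cO_\Delta$, and by faithful flatness it is a line bundle on the diagonal. This bundle is trivial outside a curve in the normal $3$-fold $X_1$, and hence trivial.
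\end{proof}

\subsection{The inverse of the flop--flop functor}
Define $Y$-kernels
\[
\cF:=\cO_{X\times_YX^+},\qquad\cD:=\sExt^3_{X\times X^+}(\cF,p_1^*\omega_X),\qquad\cT:=\cD^\tr\circ\cD.
\]
Thus $\flop=\FM(\cF)$ and $\flop'=\FM(\cF^\tr)$. Put $T:=\FM(\cT)$ and $\cJ_X:=\cH^1(\cT)$.

\begin{thm}\label{global} With notation as above,
\begin{enumerate}
\item $\flop$ and $\flop'$ are equivalences, and $T$ is inverse to $\FF$. This holds both on $\D(\Qcoh)$ and on $\Db(\coh)$.
\item There is a triangle $\cJ_X[-2]\xrightarrow{\beta}\cO_\Delta\to\cT\to$, and $\bR f_*\circ\FM(\cJ_X)=0$.
\item $T(E)\cong E[-2]$.
\end{enumerate}
\end{thm}
\begin{proof}
We have $\cF_V=\cO_W$, and $\cD_V\cong\cI$ by \eqref{dual W}, as $\omega_U$ is trivial. Also $\cF^\circ=\cO_\Delta$. Since $Y^\circ$ is Gorenstein, duality for its diagonal gives $\sExt^3(\cO_\Delta,\omega_{Y^\circ}\boxtimes\omega_{Y^\circ})\cong\Delta_*\omega_{Y^\circ}$, so $\cD^\circ\cong\cO_\Delta$.

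(1) By \ref{local}(1) and \ref{restrict}, both $\cD^\tr\circ\cF$ and $\cF\circ\cD^\tr$ are isomorphic to $\cO_\Delta$. So $\FM(\cD^\tr)$ is inverse to $\flop$ and, by transposing, $\FM(\cD)$ is inverse to $\flop'$. The coherent sheaves $\cF$ and $\cD$ have finite Tor-dimension over each factor, since this is \'etale local and holds for $\cO_W$, $\cI$ and $\cO_\Delta$. As $X$ and $X^+$ are proper, all four functors preserve $\Db(\coh)$.

(2) By \ref{restrict}(1), $\cT_V\cong\cI\circ\cI$ and $\cT^\circ\cong\cO_\Delta$. Then \ref{local}(2) and \ref{restrict}(2) show that $\cT$ has cohomology only in degrees zero and one, with $\cH^0(\cT)\cong\cO_\Delta$. Truncation gives the triangle. The sheaf $\cJ_X$ is supported on $C\times C$, over which $\nu\times\nu$ is an isomorphism, so $\cJ_X\cong\bR(\nu\times\nu)_*\cJ$ by excision. By \ref{local}(3) we get $\bR(1\times f)_*\cJ_X=0$, and this is the kernel of $\bR f_*\circ\FM(\cJ_X)$.

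(3) Since $E=\bR\nu_*E$, this follows from \ref{restrict}(1) and \ref{local}(4).
\end{proof}

\section{The Noncommutative Twist}\label{twist section}

It remains to identify $\beta$ with evaluation. Only \ref{global} and \S\ref{def section} are needed.

\subsection{Ext vanishing}
Fix a very ample line bundle $\cL$ on $X$, and let $\cM:=\cL^n$ with $n\gg0$. By Serre vanishing, $\cP:=\FM(\cJ_X)(\cM)$ is a coherent sheaf. By \ref{global}(2) it lies in $\cC$, and there is a triangle
\begin{equation}\label{test}
\cP[-2]\xrightarrow{\beta_\cM}\cM\to T(\cM)\to.
\end{equation}
As $\omega_X|_C$ is trivial, Serre duality reads
\begin{equation}\label{serre}
\Ext^i_X(E,a)\cong\Ext^{3-i}_X(a,E)^*\qquad\text{for all perfect }a.
\end{equation}
Put $d:=\deg\cM|_C>0$. Then $\Ext^i_X(\cM,E)=H^i(\mathbb{P}^1,\cO(-d-1))$. Using \eqref{serre}, and then $E\cong T(E[2])$, we find
\begin{equation}\label{degrees}
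\RHom_X(E,\cM)\cong\K^d[-2],\qquad\RHom_X(E,T(\cM))\cong\K^d[-4].
\end{equation}

\begin{prop}\label{spherical}
$\cE$ is perfect, $\CA$ is self-injective, and $\RHom_X(\cE,E)\cong\K\oplus\K[-3]$.
\end{prop}
\begin{proof}
The equivalence $T$ preserves compact objects, so $T(\cM)$ is perfect, and by \eqref{test} so is $\cP$. By \eqref{test} and \eqref{degrees}, $\Ext^i_X(E,\cP)$ is $\K^d$ for $i=0,3$ and zero otherwise. By \eqref{serre}, the same holds for $\Ext^i_X(\cP,E)$. Taking $i=1$ and using \ref{null}, we see that $\cP$ is both injective and projective in $\cC$. Hence $\cP\cong\cE^{\oplus d}$. All three claims follow, the second via \eqref{morita}.
\end{proof}

\subsection{Relation with the flop--flop functor}
The dual $\cE^\vee:=\bR\sHom_X(\cE,\cO_X)$ is a complex of right $\cO_X\otimes\CA$-modules. Put
\[
\cQ:=p_1^*\cE^\vee\otimes^{\bL}_{\cO_{X\times X}\otimes\CA}p_2^*\cE.
\]
The pairing $\bL\Delta^*\cQ=\cE^\vee\otimes^{\bL}_{\cO_X\otimes\CA}\cE\to\cO_X$ is adjoint to a morphism $\ev\colon\cQ\to\cO_\Delta$.

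\begin{defin}\label{twist def}
The \emph{noncommutative twist} is $T_\cE:=\FM(\Cone(\ev))$.
\end{defin}

Since $\cE$ is perfect, flat base change and the projection formula give
\begin{equation}\label{FMQ}
\FM(\cQ)\cong\RHom_X(\cE,-)\otimes^{\bL}_{\CA}\cE,
\end{equation}
and $\ev$ induces the counit of the tensor--Hom adjunction. In \cite{DW1} the kernel of the twist is instead built from a tilting bundle. The properties listed in \ref{main intro} determine the functor up to isomorphism, so the choice of construction is immaterial.

\begin{thm}\label{main}
There is an isomorphism $\Cone(\ev)\cong\cT$. Consequently $T_\cE$ is an autoequivalence of $\Db(\coh X)$, it is inverse to $\FF$, and it fits into a functorial triangle
\[
\RHom_X(\cE,-)\otimes^{\bL}_{\CA}\cE\to\Id\to T_\cE\to.
\]
\end{thm}
\begin{proof}
We first lift $\ev$ through $\beta$. By adjunction,
\[
\Hom_{X\times X}(\cQ,\cT)\cong\Hom_{\D(\cO_X\otimes\CA)}\big(\cE,\ \bR p_{2*}\bR\sHom(p_1^*\cE^\vee,\cT)\big).
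\]
As $\cE$ is perfect, the complex of $\cO_X$-modules underlying the second argument is $T(\cE)$. By \ref{null} and \ref{global}(3), this has cohomology only in degree two. Since $\cE$ lies in degree zero, the group vanishes. Hence $\ev=\beta\circ\alpha$ for some $\alpha\colon\cQ\to\cJ_X[-2]$.

Next we show that $\alpha$ induces an isomorphism on $\cM$. Since $\cE$ is filtered by $E$, \eqref{degrees} shows that $\RHom_X(\cE,\cM)\cong N[-2]$ for some $N\in\fmod\CA$, and that $\RHom_X(\cE,T(\cM))$ lies in degree four. By \eqref{FMQ} and flatness of $\cE$, the factorization of $\ev$ gives, after a shift,
\[
N\otimes_{\CA}\cE\xrightarrow{\ \alpha_\cM\ }\cP\xrightarrow{\ \beta_\cM\ }\cM[2].
\]
Apply $\Hom_X(\cE,-)$. The composite is the counit, and so becomes bijective, because the unit $N\to\Hom_X(\cE,N\otimes_{\CA}\cE)$ is bijective by \eqref{morita}. The map $\beta_\cM$ becomes bijective by \eqref{test}, because $\Ext^i_X(\cE,T(\cM))=0$ for $i=1,2$. So $\Hom_X(\cE,\alpha_\cM)$ is bijective. But $\alpha_\cM$ is a morphism in $\cC$, so by \eqref{morita} it is an isomorphism.

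Thus $\cR:=\Cone(\alpha)$ satisfies $\FM(\cR)(\cL^n)=0$ for all $n\gg0$, and therefore
\[
\bR\Gamma\big(X\times X,\ \cR\otimes(\cL\boxtimes\cL)^n\big)=0
\]
for all $n\gg0$. This extends to all $n\in\mathbb{Z}$ by descending induction, using the exact Koszul complex on a set of generating sections of $\cL\boxtimes\cL$. By \S\ref{conventions}(a), $\cR=0$.

Hence $\alpha$ is an isomorphism, and $\Cone(\ev)\cong\Cone(\beta)\cong\cT$. So $T_\cE\cong T$, which by \ref{global}(1) is an autoequivalence of $\Db(\coh X)$ inverse to $\FF$. The triangle comes from \ref{twist def} and \eqref{FMQ}.
\end{proof}

\end{document}
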